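\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}^2}
\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\V{\mathcal{V}}

\title{On the critical $\Z/2$ eigensections of the sphere with antipodal poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Laplacian on the round sphere with finitely many Aharonov--Bohm poles of circulation $1/2$. Its eigensections that vanish to order at least $3/2$ at every pole are called critical. They are the homogeneous models for the singularities of $\Z/2$ harmonic $1$-forms in dimension three. We prove that three pairs of antipodal poles never carry a critical eigensection, whatever their position and whatever the eigenvalue. It follows that the octahedron is the only regular polyhedron whose vertices carry none, and that the branching set of a $\Z/2$ harmonic $1$-form cannot have a transversal triple crossing. More generally, for $N\ge2$ antipodal pairs, every eigensection vanishes to order at most $(N-1)/2$ at some pole. The cube and the icosahedron attain this bound.
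\end{abstract}

\section{Introduction}

Let $P$ be a nonempty finite subset of the unit sphere $\Sph\subset\R^3$ with an even number of points, which we call poles. Let $\I_P$ be the flat Euclidean line bundle over $\Sph\setminus P$ with holonomy $-1$ around each pole. We consider the problem
\begin{equation}\label{eq:main}
-\Delta f=\lambda f\quad\text{in }\Sph\setminus P,\qquad \int_{\Sph}|\nabla f|^2<\infty ,
\end{equation}
where $f$ is a section of $\I_P\otimes\C$. Its nonzero solutions are called eigensections. After a change of gauge they are the eigenfunctions of the Aharonov--Bohm operator with circulation $1/2$ at each pole. They can also be seen as the odd eigenfunctions on the double covering of $\Sph$ branched over $P$ (see \cite{HHOO} for this correspondence in the plane).

\begin{definition}
An eigensection $f$ has a zero of order $m$ at $p\in P$ if $m$ is the largest number such that $|f(x)|=O(|x-p|^m)$ as $x\to p$. We call $f$ \emph{critical} if its order is at least $3/2$ at every pole. We call $P$ \emph{critical} if it carries a critical eigensection for some $\lambda$.
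\end{definition}

The order always belongs to $\{1/2,3/2,5/2,\dots\}$, and $f$ is critical exactly when $|\nabla f|$ is bounded (see Section~\ref{sec:prelim}).

The interest of this notion comes from gauge theory. Diverging sequences of flat $PSL(2,\C)$ connections on a three-manifold give rise to $\Z/2$ harmonic $1$-forms \cite{T1}. These are closed and coclosed forms, defined up to sign outside a branching set, whose norm tends to zero on that set. Their blow-up limits are homogeneous \cite{T2}. The homogeneous forms on $\R^3$ branched along the rays through $P$ are the differentials of the functions $|x|^lf(x/|x|)$, where $f$ is a real critical eigensection with $\lambda=l(l+1)$. To know which junctions a branching set can have, one therefore has to know which configurations are critical.

Taubes and Wu found examples with the symmetries of regular polyhedra \cite{TW1}, and studied the eigenvalues as functions of the poles \cite{TW2}. Chen and He \cite{CH} proved that a generic configuration is not critical, and that infinitely many critical configurations exist for every even number of poles greater than two. Rigidity under deformations is investigated in \cite{CH,HHS}, and gluing constructions based on these models in \cite{CH2}.

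These results do not decide whether a given configuration is critical when no symmetry forces it to be. One has to exclude an accidental vanishing of the leading coefficients for each of infinitely many eigenvalues, and these are not explicit. The closest work to ours is \cite{E}. It shows that the vertices of the cube, of the icosahedron and of the dodecahedron carry infinitely many critical eigenvalues. In an effort to prove that certain configurations are not critical, it also derives a constraint on the critical eigensections of three pairs of antipodal points. Our main result is that such eigensections do not exist.

\begin{theorem}\label{thm:three}
Let $P=\{\pm p_1,\pm p_2,\pm p_3\}$ consist of six distinct points. Then $P$ is not critical: for every $\lambda$, every eigensection has a zero of order exactly $1/2$ at some pole.
\end{theorem}

No assumption is made on the angles between the three lines, which may also be coplanar. Taking them orthogonal, we complete the picture for the regular polyhedra.

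\begin{corollary}\label{cor:platonic}
The vertices of a regular polyhedron inscribed in $\Sph$ form a critical configuration if and only if the polyhedron is not the octahedron.
\end{corollary}

The existence part of this statement is known \cite{TW1,E}, and we recall a construction in Section~\ref{sec:examples}.

Theorem~\ref{thm:three} is the case $N=3$ of the following bound.

\begin{theorem}\label{thm:order}
Let $P=\{\pm p_1,\dots,\pm p_N\}$ consist of $2N$ distinct points, with $N\ge2$. Then every eigensection has a zero of order at most $(N-1)/2$ at some pole.
\end{theorem}

Equality holds for the cube ($N=4$) and for the icosahedron ($N=6$). In particular, three cannot be replaced by four in Theorem~\ref{thm:three}. For $N=1$ the statement is false, because the sections $\operatorname{Re}(x_1+ix_2)^m$ vanish to arbitrarily high order $m\in\{1/2,3/2,\dots\}$.

Since the bound does not depend on $\lambda$, it also controls the multiplicities.

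\begin{corollary}\label{cor:mult}
Under the assumptions of Theorem~\ref{thm:order}, every eigenvalue of \eqref{eq:main} has multiplicity at most $4N\lfloor N/2\rfloor$.
\end{corollary}

Going back to dimension three, we obtain a restriction on branching sets that holds for every metric. The definition of a $\Z/2$ harmonic $1$-form is recalled in Section~\ref{sec:crossing}.

\begin{corollary}\label{cor:crossing}
Let $(Z,\I,v)$ be a nonzero $\Z/2$ harmonic $1$-form on a connected Riemannian three-manifold. There is no point $x_0$ with the following properties:
\begin{itemize}
\item[(i)] near $x_0$, the set $Z$ is the union of three embedded $C^1$ curves that pass through $x_0$ with distinct tangent lines;
\item[(ii)] $\I$ has holonomy $-1$ around each of the six half-branches.
\end{itemize}
\end{corollary}

Our results concern $1$-forms. We make no claim about $\Z/2$ harmonic spinors, and we do not decide whether an odd number $N\ge5$ of antipodal pairs can be critical.

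Let us describe the method. We move all the poles by a rotation, differentiate $d$ times, and pair the resulting singular solution with $f$ by Green's formula. A pole is invisible in this identity until $d$ reaches a threshold fixed by the vanishing of $f$ there. For one pole in a planar domain, the principle that a high-order zero makes the pole insensitive to displacements was established in \cite{BNNT} and made sharp in \cite{AF}. Derivatives along rotations have been used on the sphere, for example in \cite{CH}.

For real eigensections this identity is not conclusive, because the contributions of $p$ and $-p$ may cancel. We prevent the cancellation by taking a complex eigensection on which the antipodal map acts as a scalar. The price is that, near a pole, such a section might contain only powers $z^m$ and no powers $\bar z^m$, and then the pole is invisible at every order. The second ingredient of the proof excludes this possibility. It shows that the absence of the powers $\bar z^m$ propagates from one pole to the others. For this we use the complex Riemann function of Vekua's theory \cite{V}.

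Section~\ref{sec:prelim} contains the expansion of an eigensection at a pole and the properties of the antipodal map. The propagation result is proved in Section~\ref{sec:prop}, and the contribution of a pole to Green's formula is computed in Section~\ref{sec:rot}. In Section~\ref{sec:proof} we combine the two to prove Theorems~\ref{thm:three} and~\ref{thm:order} and Corollary~\ref{cor:mult}. Section~\ref{sec:crossing} deals with Corollary~\ref{cor:crossing}, and Section~\ref{sec:examples} with the regular polyhedra.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda=l(l+1)$ with $l\ge0$ is fixed. By a \emph{solution} we mean a smooth section satisfying $-\Delta f=\lambda f$, with no condition at the poles. Solutions are real analytic. Since $\Sph\setminus P$ is connected, a global solution that vanishes on an open set is zero. The dot denotes the complex bilinear extension of the scalar product of $\R^3$.

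Given $p\in P$, choose a positive orthonormal basis $(e_1,e_2,p)$ of $\R^3$. The stereographic coordinate centered at $p$ is
\begin{equation}\label{eq:coord}
z=re^{i\theta}=\frac{x\cdot e_1+i\,x\cdot e_2}{1+x\cdot p},
\end{equation}
and in this coordinate the equation reads
\begin{equation}\label{eq:local}
(1+|z|^2)^2\,\partial_z\partial_{\bar z}f+\lambda f=0 .
\end{equation}
Near $p$, a section is a function of $(r,\theta)$ that changes sign when $\theta$ increases by $2\pi$. We write $z^\mu=r^\mu e^{i\mu\theta}$ and $\bar z^\mu=r^\mu e^{-i\mu\theta}$. A function is called \emph{analytic} at a point $c$ if it is the sum of a convergent power series in $z-c$ and $\bar z-\bar c$.

The functions $z^\mu\Phi(|z|^2)$ and $\bar z^\mu\Phi(|z|^2)$ solve \eqref{eq:local} when
\[
(1+s)^2\big(s\Phi''(s)+(\mu+1)\Phi'(s)\big)+\lambda\Phi(s)=0 .
\]
In the variable $t=s/(1+s)$ this is a hypergeometric equation. For $\mu\in\Z+1/2$ it has the solution
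\[
\Phi_\mu(s)={}_2F_1\Big(-l,\,l+1;\,\mu+1;\,\frac{s}{1+s}\Big),\qquad \Phi_\mu(0)=1 .
\]
The next expansion is standard. We include the proof because we need its two halves separately.

\begin{lemma}\label{lem:expansion}
Let $f$ satisfy \eqref{eq:main} and let $p\in P$. Near $p$ we have $f=f_p^++f_p^-$, where
\begin{equation}\label{eq:parts}
f_p^+=\sum_{\mu}\alpha_\mu\, z^\mu\Phi_\mu(|z|^2),\qquad
f_p^-=\sum_{\mu}\beta_\mu\,\bar z^\mu\Phi_\mu(|z|^2),
\end{equation}
and $\mu$ runs over $\{1/2,3/2,\dots\}$. Both $f_p^+$ and $f_p^-$ are solutions. Let $m_p^+$ and $m_p^-$ be the least indices for which $\alpha_\mu\neq0$ and $\beta_\mu\neq0$ respectively, with the value $\infty$ if there is none. When these indices are finite,
\begin{equation}\label{eq:factor}
f_p^+=z^{m_p^+}A,\qquad f_p^-=\bar z^{\,m_p^-}B,
\end{equation}
with $A$ and $B$ analytic and nonzero at $0$.
\end{lemma}

\begin{proof}
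Expand $f$ in a Fourier series in $\theta$. For $\mu>0$, the coefficient of $e^{\pm i\mu\theta}$ is a linear combination of $r^\mu\Phi_\mu(r^2)$ and $r^{-\mu}\Phi_{-\mu}(r^2)$. The second function is excluded because $f$ has finite energy. This gives \eqref{eq:parts} as a Fourier series.

For $\mu>0$ we have $(\mu+1)\cdots(\mu+j)\ge j!$. Hence the hypergeometric series have a common majorant, which converges for $|t|<1$. We can therefore choose $\rho>0$ so that the disk $|z|\le\rho$ contains no other pole, and so that every $\Phi_\mu$ with $\mu>0$ is holomorphic with $|\Phi_\mu(s)-1|\le1/2$ for complex $|s|\le\rho^2$.

Since $f$ is bounded on the circle $r=\rho$, we get $|\alpha_\mu|+|\beta_\mu|\le C\rho^{-\mu}$. Thus the series
\[
\sum_\mu\alpha_\mu z^{\mu-m_p^+}\Phi_\mu(zw),\qquad \sum_\mu\beta_\mu w^{\mu-m_p^-}\Phi_\mu(zw)
\]
converge locally uniformly for $|z|,|w|<\rho$. Setting $w=\bar z$ gives \eqref{eq:factor}, and also justifies termwise differentiation of \eqref{eq:parts}.
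\end{proof}

We call $f_p^+$ and $f_p^-$ the \emph{holomorphic} and \emph{antiholomorphic parts} of $f$ at $p$. The names refer only to their leading factors. The order of $f$ at $p$ is $m=\min(m_p^+,m_p^-)$, with leading term $\alpha_mz^m+\beta_m\bar z^m$. In particular, $|\nabla f|$ is bounded near $p$ if and only if $m\ge3/2$.

For $\xi\in\R^3$, let $X_\xi(x)=\xi\times x$ be the corresponding rotation field. It acts on sections through the flat connection and commutes with $\Delta$. Hence it maps solutions to solutions, which are in general singular at the poles.

\begin{lemma}\label{lem:antipodal}
Suppose that $P=-P$. The antipodal map induces a linear operator $\A$ on sections with the following properties.
\begin{itemize}
\item[(i)] $\A^2=\pm\mathrm{Id}$, and $\A$ commutes with $\Delta$ and with every $X_\xi$.
\item[(ii)] If $f$ satisfies \eqref{eq:main}, so does $\A f$, and $m^\pm_p(\A f)=m^\mp_{-p}(f)$ for all $p\in P$.
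\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma(x)=-x$. The bundles $\sigma^*\I_P$ and $\I_P$ have the same holonomy, so we may fix a flat isometry between them and set $\A f=f\circ\sigma$. The operator $\A^2$ comes from a flat isometry of $\I_P$ covering the identity, hence equals $\pm\mathrm{Id}$. The rest of (i) holds because $\sigma$ is an isometry that commutes with all rotations.

Since $\sigma$ reverses the orientation, the coordinates $z$ at $p$ and $z'$ at $-p$ satisfy $z'\circ\sigma=e^{i\vartheta}\bar z$ for a constant $\vartheta$. So $\A$ exchanges the two series in \eqref{eq:parts}, which gives (ii).
\end{proof}

\section{Propagation of the antiholomorphic part between two poles}\label{sec:prop}

The aim of this section is the following result, which holds for every configuration $P$.

\begin{proposition}\label{prop:propagation}
Let $f$ satisfy \eqref{eq:main}, and let $p,q\in P$ with $q\ne\pm p$. If $f_p^-\equiv0$, then $f_q^-\equiv0$.
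\end{proposition}

The idea is to build an antiholomorphic function along a path from $p$ to $q$, whose branching at each end detects the antiholomorphic part of $f$ there.

We use the coordinate \eqref{eq:coord} centered at $p$, and choose $e_1$ so that $q$ has coordinate $a>0$. On the segment $[0,a]$ we have $1+z\bar\zeta\ge1$. Hence there is a convex open neighborhood $\Omega\subset\C$ of this segment such that
\[
\operatorname{Re}(1+z\bar\zeta)>0\qquad\text{for all }z,\zeta\in\Omega .
\]
The Legendre function $\mathsf P_l(g)={}_2F_1(-l,l+1;1;(1-g)/2)$ is holomorphic in $\C\setminus(-\infty,-1]$. We may therefore define, for $z,\zeta\in\Omega$,
\begin{equation}\label{eq:riemann}
R(z,\zeta)=\mathsf P_l\Big(\frac{2(1+z\bar\zeta)}{1+|z|^2}-1\Big).
\end{equation}

\begin{lemma}\label{lem:riemann}
The function $R$ is analytic in $z$, $\bar z$ and $\bar\zeta$, and is antiholomorphic in $\zeta$. It satisfies $R(\zeta,\zeta)=1$ and solves \eqref{eq:local} in the variable $z$.
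\end{lemma}

\begin{proof}
Only the last assertion needs a proof. The argument of $\mathsf P_l$ in \eqref{eq:riemann} is $g=x\cdot y$, where $y=\bar\zeta e_1+i\bar\zeta e_2+p$. Since $y\cdot y=1$, on the sphere we have $\Delta g=-2g$ and $\nabla g\cdot\nabla g=1-g^2$. By Legendre's equation,
\[
\Delta\mathsf P_l(g)=(1-g^2)\mathsf P_l''(g)-2g\,\mathsf P_l'(g)=-\lambda\mathsf P_l(g).\qedhere
\]
\end{proof}

To a solution $u$ on an open subset of $\Omega\setminus P$ and a point $\zeta\in\Omega$ we associate the $1$-form
\[
\eta_\zeta[u]=R(z,\zeta)\,\partial_zu\,dz+u\,\partial_{\bar z}R(z,\zeta)\,d\bar z .
\]
It depends antiholomorphically on $\zeta$. It is closed, because $u$ and $R$ both solve \eqref{eq:local} and
\[
d\eta_\zeta[u]=\big(R\,\partial_z\partial_{\bar z}u-u\,\partial_z\partial_{\bar z}R\big)\,d\bar z\wedge dz .
\]
Suppose that $b$ is a fixed point of a simply connected open set on which $u$ is defined and $\I_P$ is trivialized. On that set,
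\begin{equation}\label{eq:antihol}
\partial_\zeta\Big(u(\zeta)-\int_b^\zeta\eta_\zeta[u]\Big)=\partial_zu(\zeta)-R(\zeta,\zeta)\,\partial_zu(\zeta)=0 .
\end{equation}

We now let the base point be one of the poles $c\in\{0,a\}$. The stereographic coordinate centered at $q$ equals $z-a$ times a nonvanishing holomorphic function. So in both cases the factorization \eqref{eq:factor} holds with $z-c$ in place of $z$. Let $u$ be $f$ or one of its two parts at $c$. For $\zeta\ne c$ close to $c$ we set
\[
\V_cu(\zeta)=u(\zeta)-\int_{[c,\zeta]}\eta_\zeta[u] .
\]
The integral converges, since $\eta_\zeta[u]=O(|z-c|^{-1/2})$. Like $u$, the function $\V_cu$ changes sign when $\zeta$ turns once around $c$.

\begin{lemma}\label{lem:transform}
The section $\V_cf$ is antiholomorphic in a punctured disk around $c$. It vanishes identically if and only if the antiholomorphic part of $f$ at $c$ does.
\end{lemma}

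\begin{proof}
A circular arc of radius $\varepsilon$ and bounded angle around $c$ contributes $O(\varepsilon^{1/2})$ to the integral of $\eta_\zeta[u]$. Since the form is closed, we may replace $[c,\zeta]$, locally in $\zeta$, by a fixed segment $[c,b]$ followed by a short path from $b$ to $\zeta$. The integral over $[c,b]$ is antiholomorphic in $\zeta$. Together with \eqref{eq:antihol}, this shows that $\V_cu$ is antiholomorphic.

Let $u$ be the holomorphic part of $f$ at $c$. Then $u$ is $(z-c)^{1/2}$ times an analytic function, and $\partial_zu$ is $(z-c)^{-1/2}$ times an analytic function. Parametrize the segment by $z=c+\tau(\zeta-c)$ with $0\le\tau\le1$, and integrate the power series term by term. We obtain a convergent expansion
\[
\V_cu(\zeta)=\sum_{j,k\ge0}g_{jk}\,(\zeta-c)^{j+1/2}(\bar\zeta-\bar c)^k .
\]
The equation $\partial_\zeta\V_cu=0$ gives $(j+\tfrac12)g_{jk}=0$ for all $j,k$. Hence $\V_cu\equiv0$.

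By linearity, $\V_cf=\V_cu$, where $u$ now denotes the antiholomorphic part. If $u\equiv0$, then $\V_cf\equiv0$. Otherwise $u=(\bar z-\bar c)^mB$ with $B$ analytic and $B(c)\ne0$. In this case both $u$ and $\partial_zu$ are $O(|z-c|^m)$, so that
\[
\V_cf(\zeta)=B(c)\,(\bar\zeta-\bar c)^m+O(|\zeta-c|^{m+1}).
\]
This does not vanish identically.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:propagation}]
Choose a smooth simple arc $\gamma\subset\Omega$ from $0$ to $a$ that meets $P$ only at its ends and is straight near them. Let $U\subset\Omega\setminus P$ be a thin simply connected neighborhood of the open arc, and trivialize $\I_P$ on $U$. Fix a point $b$ of the open arc, and let $\gamma_b$ be the part of $\gamma$ from $0$ to $b$. For $\zeta\in U$ we define
\[
\varphi(\zeta)=f(\zeta)-\int_{\gamma_b}\eta_\zeta[f]-\int_b^\zeta\eta_\zeta[f],
\]
where the last integral is taken in $U$. By \eqref{eq:antihol}, $\varphi$ is antiholomorphic in $U$.

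Near the initial part of $\gamma$ we have $\varphi=\V_0f$. Since $f_p^-\equiv0$, Lemma~\ref{lem:transform} shows that $\varphi$ vanishes there, and therefore in all of $U$.

Near the final part of $\gamma$ we have instead
\[
\varphi=\V_af-h,\qquad h(\zeta)=\int_\gamma\eta_\zeta[f] .
\]
The function $h$ is antiholomorphic and single-valued in all of $\Omega$, including the point $a$. Indeed, the path is fixed, and $\zeta$ enters only through $R$. We have found that $\V_af=h$ on an open set close to $a$. Continue this identity once around $a$. The left-hand side changes sign and the right-hand side does not, so $\V_af\equiv0$. By Lemma~\ref{lem:transform}, $f_q^-\equiv0$.
\end{proof}

For antipodal configurations, this gives the nondegeneracy that we need.

\begin{corollary}\label{cor:finite}
Suppose that $P=-P$ has at least four points. Let $f$ be an eigensection with $\A f=\kappa f$ for some $\kappa\in\C$. Then $m_p^+$ and $m_p^-$ are finite for every $p\in P$.
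\end{corollary}

\begin{proof}
We have $\kappa\neq0$ because $\A^2=\pm\mathrm{Id}$. So Lemma~\ref{lem:antipodal} gives $m_p^+=m_{-p}^-$ for every $p$, and it suffices to consider $m_p^-$.

Suppose that $f_p^-\equiv0$, and take $q\in P\setminus\{\pm p\}$. Applying Proposition~\ref{prop:propagation} to $q$ and to $-q$, we get $m_q^-=\infty$ and $m_q^+=m_{-q}^-=\infty$. Then $f$ vanishes near $q$, and hence everywhere. This is a contradiction.
\end{proof}

\section{Derivatives along the rotations of the sphere}\label{sec:rot}

In this section we find the first order at which a pole reacts to a rotation. For two solutions $F,G$ on $\Sph\setminus P$, the vector field $\bar G\,\nabla F-F\,\nabla\bar G$ is single-valued and divergence free. Its flux out of a small disk centered at $p\in P$ is
\begin{equation}\label{eq:omega}
\omega_p(F,G)=\int_0^{2\pi}\big(\bar G\,r\partial_rF-F\,r\partial_r\bar G\big)\,d\theta .
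\end{equation}
This does not depend on $r$. The divergence theorem on the complement of the disks gives
\begin{equation}\label{eq:green}
\sum_{p\in P}\omega_p(F,G)=0 .
\end{equation}

In the coordinate \eqref{eq:coord} we have $X_\xi=v\,\partial_z+\bar v\,\partial_{\bar z}$, with $v$ analytic and
\[
v(0)=\tfrac12(\xi\times p)\cdot(e_1+ie_2)=\xi\cdot\nu_p,\qquad \nu_p:=\tfrac12(e_2-ie_1).
\]
The vector $\nu_p\in\C^3$ satisfies
\begin{equation}\label{eq:null}
\nu_p\cdot\nu_p=0,\qquad \nu_p\cdot\bar\nu_p\neq0,\qquad \{y\in\R^3:\ y\cdot\nu_p=0\}=\R p .
\end{equation}

\begin{lemma}\label{lem:flux}
Let $f$ be an eigensection and let $p\in P$. Suppose that $m_p^+$ and $m_p^-$ are finite, and let $d$ be an integer with $1\le d\le m_p^++m_p^-$. Then there are constants $s,t\in\C$ such that
\[
\omega_p(X_\xi^df,f)=s\,(\xi\cdot\nu_p)^d+t\,(\xi\cdot\bar\nu_p)^d\qquad\text{for all }\xi\in\R^3 .
\]
If $d<m_p^++m_p^-$, then $s=t=0$. If $d=m_p^++m_p^-$, then $s\neq0$ and $t\neq0$.
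\end{lemma}

\begin{proof}
Write $m=m_p^+$ and $n=m_p^-$. By \eqref{eq:factor},
\[
f=z^mA+\bar z^nB,\qquad \bar f=\bar z^m\bar A+z^n\bar B,
\]
where $\alpha=A(0)$ and $\beta=B(0)$ are nonzero. For any $\mu$ and any analytic function $C$,
\[
X_\xi(z^\mu C)=z^{\mu-1}\big(\mu vC+z\,X_\xi C\big),
\]
and the analogous formula holds for $\bar z^\mu C$. By induction,
\[
X_\xi^df=z^{m-d}A_d+\bar z^{\,n-d}B_d ,
\]
where $A_d$ and $B_d$ are analytic and
\[
A_d(0)=[m]_d\,\alpha\,(\xi\cdot\nu_p)^d,\qquad B_d(0)=[n]_d\,\beta\,(\xi\cdot\bar\nu_p)^d .
\]
Here $[m]_d=m(m-1)\cdots(m-d+1)$. Neither $[m]_d$ nor $[n]_d$ vanishes, because $m$ and $n$ are not integers.

Insert these expressions into \eqref{eq:omega}. The integrand is a convergent series of monomials $z^j\bar z^k$. Integration in $\theta$ keeps only the monomials with $j=k$, which are the powers $r^{2j}$. Since the result does not depend on $r$, only $j=k=0$ contributes. There are four products to examine.

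In the product of $z^{m-d}A_d$ with $\bar z^m\bar A$, and in that of $\bar z^{\,n-d}B_d$ with $z^n\bar B$, both exponents belong to $\Z+1/2$. These two products contribute nothing.

In the product of $z^{m-d}A_d$ with $z^n\bar B$ we have $j\ge m+n-d$ and $k\ge0$. A constant term occurs only if $d=m+n$, and it comes from the two leading monomials. Its value in the integrand is
\[
\big((m-d)-n\big)A_d(0)\bar\beta=-2n\,A_d(0)\bar\beta .
\]
In the same way, the product of $\bar z^{\,n-d}B_d$ with $\bar z^m\bar A$ contributes only if $d=m+n$, and then it gives $-2m\,B_d(0)\bar\alpha$.

Thus the flux is zero for $d<m+n$. For $d=m+n$ the formula holds with
\[
s=-4\pi n\,[m]_d\,\alpha\bar\beta,\qquad t=-4\pi m\,[n]_d\,\bar\alpha\beta .\qedhere
\]
\end{proof}

The next lemma shows that, for large $d$, the contributions of different lines cannot compensate each other.

\begin{lemma}\label{lem:poly}
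Let $p_1,\dots,p_N\in\Sph$ span distinct lines, write $\nu_j=\nu_{p_j}$, and let $d\ge N$. If
\begin{equation}\label{eq:relation}
\sum_{j=1}^N\Big(s_j(\xi\cdot\nu_j)^d+t_j(\xi\cdot\bar\nu_j)^d\Big)=0\qquad\text{for all }\xi\in\R^3,
\end{equation}
then $s_j=t_j=0$ for every $j$.
\end{lemma}

\begin{proof}
Consider the homogeneous polynomial of degree $d$ on $\C^3$
\[
Q(y)=(\bar\nu_1\cdot y)^{d-N+1}\prod_{j=2}^N(p_j\cdot y).
\]
By \eqref{eq:null}, $Q$ vanishes at $\nu_j$ and $\bar\nu_j$ for $j\ge2$. It vanishes at $\bar\nu_1$ because $d-N+1\ge1$. Again by \eqref{eq:null}, $Q(\nu_1)\ne0$.

For every $y\in\C^3$ we have $Q(\partial_\xi)(\xi\cdot y)^d=d!\,Q(y)$. Applying $Q(\partial_\xi)$ to \eqref{eq:relation}, we obtain $s_1=0$. Exchanging $\nu_1$ and $\bar\nu_1$ gives $t_1=0$, and the other indices are treated by relabeling.
\end{proof}

\section{Order of vanishing at antipodal poles}\label{sec:proof}

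We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that some eigensection, with eigenvalue $\lambda$, has order greater than $(N-1)/2$ at every pole.

{\bf Step 1:} choice of the eigensection. Let $W$ be the complex vector space of all $f$ that satisfy \eqref{eq:main} and
\[
m_p^+>\frac{N-1}2,\qquad m_p^->\frac{N-1}2\qquad\text{for every }p\in P .
\]
By assumption $W\neq\{0\}$, and by Lemma~\ref{lem:antipodal} it is invariant under $\A$. Since $\A^2=\pm\mathrm{Id}$, there is a nonzero $f\in W$ with $\A f=\kappa f$ and $|\kappa|=1$.

By Corollary~\ref{cor:finite}, all the numbers $m_p^\pm$ of this $f$ are finite. We set
\[
d=\min_{p\in P}\,(m_p^++m_p^-),
\]
and label the poles so that the minimum is attained at $p_1$. The number $d$ is an integer greater than $N-1$, so $d\ge N$.

{\bf Step 2:} opposite poles give equal fluxes. The antipodal map sends a small disk around $p$ isometrically onto a small disk around $-p$, and it preserves outward normals. Hence $\omega_{-p}(F,G)=\omega_p(\A F,\A G)$ for all solutions $F,G$. As $\A$ commutes with $X_\xi$, we get
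\[
\omega_{-p}(X_\xi^df,f)=\omega_p(\kappa X_\xi^df,\kappa f)=\omega_p(X_\xi^df,f).
\]
Therefore \eqref{eq:green}, applied with $F=X_\xi^df$ and $G=f$, becomes
\begin{equation}\label{eq:half}
\sum_{j=1}^N\omega_{p_j}(X_\xi^df,f)=0\qquad\text{for all }\xi\in\R^3 .
\end{equation}

{\bf Step 3:} conclusion. By the choice of $d$, Lemma~\ref{lem:flux} applies at each $p_j$. It turns \eqref{eq:half} into a relation of the form \eqref{eq:relation} with $s_1\ne0$. Since $d\ge N$, this contradicts Lemma~\ref{lem:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $N=3$, Theorem~\ref{thm:order} provides a pole where the order is at most $1$. The only possible value is $1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
There are $\lfloor N/2\rfloor$ indices $\mu\in\{1/2,3/2,\dots\}$ with $\mu\le(N-1)/2$. To each $f$ in an eigenspace, associate the coefficients $\alpha_\mu$ and $\beta_\mu$ of \eqref{eq:parts} for these indices, at each of the $2N$ poles. This is a linear map into $\C^{4N\lfloor N/2\rfloor}$, and it is injective by Theorem~\ref{thm:order}.
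\end{proof}

\section{Crossings of the branching set in dimension three}\label{sec:crossing}

Following \cite{T2}, a $\Z/2$ harmonic $1$-form on a Riemannian three-manifold $M$ is a triple $(Z,\I,v)$ of the following kind. The set $Z\subset M$ is closed and nowhere dense, and $\I$ is a Euclidean line bundle over $M\setminus Z$. The $1$-form $v$ takes values in $\I$ and is closed and coclosed. Moreover $|\nabla v|$ is locally square integrable on $M$, and $|v|$ extends to a H\"older continuous function on $M$ that vanishes on $Z$.

We use Taubes' blow-up theorem in the following form. It is needed only for Corollary~\ref{cor:crossing}.

\begin{proposition}[{\cite{T2}}]\label{prop:blowup}
Let $(Z,\I,v)$ be a nonzero $\Z/2$ harmonic $1$-form on a connected three-manifold, and let $x_0\in Z$. In normal coordinates at $x_0$, there are radii $\rho_i\to0$, constants $c_i>0$, and a nonzero $\Z/2$ harmonic $1$-form $v_\infty$ on Euclidean $\R^3$ with the following properties.
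\begin{itemize}
\item[(i)] The coefficients of $v_\infty$ are homogeneous of some degree $\mu\ge0$.
\item[(ii)] The rescaled forms $v_i(x)=c_i\,v(\rho_ix)$ satisfy $|v_i|\to|v_\infty|$ locally uniformly.
\item[(iii)] On the set $\{|v_\infty|>0\}$, the forms $v_i$ converge to $v_\infty$ locally up to sign.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:crossing}]
Suppose that such a point $x_0$ exists. Let $L\subset\R^3$ be the union of the three tangent lines, and let $P=L\cap\Sph$. We extend $\I_P$ radially to $\R^3\setminus L$.

The rescaled curves converge in $C^1$ to the three lines. The first homology of $\R^3\setminus L$ is generated by loops around the six rays, and for large $i$ the rescaled bundle has holonomy $-1$ along each of these loops. Thus, on an exhaustion of $\R^3\setminus L$, we can regard the $v_i$ as forms with values in $\I_P$.

These forms are locally bounded. They are closed and coclosed for metrics that converge smoothly to the Euclidean one. By elliptic estimates, a subsequence converges smoothly on compact subsets of $\R^3\setminus L$ to a closed and coclosed form $w$ with values in $\I_P$. By Proposition~\ref{prop:blowup}, $w$ is nonzero and locally bounded on $\R^3$, and its coefficients are homogeneous of degree $\mu$.

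Let $U$ be the contraction of $w$ with the radial field $x\cdot\nabla$, divided by $\mu+1$. Cartan's formula gives $dU=w$. Hence $U$ is a nonzero harmonic section, homogeneous of degree $\mu+1$. Its restriction to $\Sph\setminus P$ is an eigensection with $\lambda=(\mu+1)(\mu+2)$ and with bounded gradient. It is therefore critical, which contradicts Theorem~\ref{thm:three}.
\end{proof}

\section{Illustration: the regular polyhedra}\label{sec:examples}

We end by comparing our bound with the classical examples. Project a regular polyhedron radially onto $\Sph$. Let $P$ be its set of vertices, and let $k$ be the number of faces meeting at each vertex.

Suppose first that $k$ is odd, so that the polyhedron is not the octahedron. Glue the trivial line bundles over the faces with the sign $-1$ across each open edge. The holonomy around a vertex is $(-1)^k=-1$, so the resulting bundle is $\I_P$.

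On each face take the positive first Dirichlet eigenfunction with unit $L^2$ norm. Adjacent faces are mirror images of each other in their common edge. By odd reflection, these functions therefore fit together into an eigensection $f$.

At a vertex, the leading term of $f$ is a nonzero multiple of $r^m\sin(m(\theta-\theta_0))$. It vanishes on both sides of a sector of opening $2\pi/k$ and does not change sign inside. Hence $m=k/2\ge3/2$, and $f$ is critical.

The vertices of the octahedron form three antipodal pairs, so they are not critical by Theorem~\ref{thm:three}. This proves Corollary~\ref{cor:platonic}.

The following table collects the four polyhedra that are symmetric with respect to the origin. For each one it compares the order of the above eigensection with the bound of Theorem~\ref{thm:order}.

\begin{center}
\begin{tabular}{lcccc}
\hline
polyhedron & $N$ & $k$ & order of $f$ at each vertex & bound $(N-1)/2$\\
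\hline
octahedron & $3$ & $4$ & no critical eigensection & $1$\\
cube & $4$ & $3$ & $3/2$ & $3/2$\\
icosahedron & $6$ & $5$ & $5/2$ & $5/2$\\
dodecahedron & $10$ & $3$ & $3/2$ & $9/2$\\
\hline
\end{tabular}
\end{center}

Thus Theorem~\ref{thm:order} is sharp for $N=4$ and for $N=6$. For the octahedron, the same reflection procedure gives the single-valued function $x_1x_2x_3$, which is not a section of $\I_P$. Theorem~\ref{thm:three} shows that no other construction, symmetric or not, can produce a critical eigensection on these six points.

\end{document}
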